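# A proof of the Fon-der-Flaass conjecture, and a barrier to flag-algebra proofs of Turán's (3,4)-conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fon-der-Flaass's construction turns an oriented graph with no induced directed 4-cycle into a 3-graph with no independent 4-set. We prove that every such 3-graph has edge density at least $4/9-o(1)$. This is sharp and settles the question he raised in 1988. Equality in the underlying inequality holds only for the Turán–Brown–Kostochka examples. We also show that no flag-algebra sum-of-squares certificate, of any size, proves Turán's (3,4)-conjecture, even with degree-regularity constraints.

## 1. Introduction

Turán conjectured in 1941 that a 3-graph with no independent 4-set has edge density at least $4/9-o(1)$. Equivalently, the tetrahedron $K_4^3$ has Turán density $5/9$.

Call an oriented graph $\Gamma$ *$\vec C_4$-free* if it has no induced directed 4-cycle. Let $\mathrm{FDF}(\Gamma)$ consist of the triples that span at most one arc or contain a vertex pointing to both others. Fon-der-Flaass [1] showed that $\mathrm{FDF}(\Gamma)$ has no independent 4-set when $\Gamma$ is $\vec C_4$-free.

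The examples of Turán, Brown and Kostochka arise from the following oriented graphs, which we call *Kostochka graphs*. Take reals $x_1,\dots,x_N$ with all $x_r+x_s\ne0$. On $\mathbb Z_3\times[N]$, put $(i,r)\to(i+1,s)$ if $x_r+x_s<0$, and the reverse arc otherwise.

The *Fon-der-Flaass conjecture*, so named in [2], says that $\mathrm{FDF}(\Gamma)$ has density at least $4/9-o(1)$ for every $\vec C_4$-free $\Gamma$.

**Previous results.**

- Fon-der-Flaass [1] proved the bound $3/7$.
- Razborov [2] proved $7/16$, and Phan [4] gave an elementary proof of this.
- Razborov [2] obtained $4/9$ when the underlying graph is complete multipartite, or has density at least $2/3-\epsilon$ for a small absolute $\epsilon>0$.
- Bounds for general 3-graphs now give $0.442211$ (Jeong, Park, Im, Lee and Yang [5]) and, numerically, $0.44247$ (Lidický and Volec [6]).

**New results.** Sample three vertices of $\Gamma$ independently and uniformly, treating repeats as non-adjacent twins. Let $f(\Gamma)$ be the probability that they span at most one arc or that one points to both others. If $\Gamma$ has $n$ vertices and $m$ arcs, then
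$$n^3f(\Gamma)=6|\mathrm{FDF}(\Gamma)|+3n^2-2n-3m.$$

**Theorem 1.** *Every $\vec C_4$-free oriented graph satisfies $f(\Gamma)\ge4/9$, with equality exactly for the Kostochka graphs. In particular, $\mathrm{FDF}(\Gamma)$ has edge density at least $4/9-3/n$.*

The *cone* over a graph is the 3-graph obtained by adding one common new vertex to every edge.

**Corollary 2.** *Fix $m\ge2$. A $K_4^3$-free 3-graph with no induced cone over $K_{m,m}$ and no induced cone over $K_m\sqcup\overline{K_m}$ has density at most $5/9+o(1)$.*

Razborov [3] proved this for $m=2$ with a third forbidden induced subgraph. He also showed that the Turán–Brown–Kostochka examples avoid all three, so the bound is sharp.

Our last result concerns the full Turán conjecture. Work in the flag algebra [7] of $K_4^3$-free 3-graphs, where $\rho$ is the edge and $\rho_1$ is the edge rooted at a vertex. A *certificate* for the bound $B$ is a finite identity
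$$B-\rho=\sum_i[\![h_i^2]\!]_{\sigma_i}+\sum_Hc_HH+\big([\![\rho_1g]\!]_1-\rho\,[\![g]\!]_1\big),\qquad c_H\ge0. \tag{1}$$
Here $g$ is any linear combination of vertex-rooted flags. The last term vanishes on degree-regular limits, and hence on extremal ones. The usual semidefinite method has $g=0$, and [5] takes $g$ proportional to $\rho_1$.

**Theorem 3.**

*(a) For every small $\epsilon>0$ there is a sequence of 3-graphs with limiting edge density $5/9+\epsilon$ and limiting $K_4^3$-density $O(\epsilon^{4/3})$.*

*(b) There is no certificate (1) with $B=5/9$.*

Turán's conjecture itself remains open. All our proofs can be checked by hand.

**Method.** Suppose that $f\le4/9$. Following an idea of Razborov [2], we use two adjacent vertices to split $\Gamma$ into three parts. We choose them to minimize a local score, in the spirit of Zykov symmetrization. Unbalanced parts can lower $f$ by an amount cubic in the imbalance. Section 2 shows that the two large parts then contain many vertices of small out-degree, unless many pairs violate the tripartite structure. Either outcome costs more than the imbalance gains.

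## 2. Vertices of small out-degree

Let $\Gamma$ be $\vec C_4$-free, and let $A,B$ be disjoint vertex sets, called *sides*. For $v\in A\cup B$ define:

- $d(v)$, the number of out-neighbours on the opposite side;
- $\iota(v)$, the number of neighbours on its own side;
- $\mu(v)$, the number of non-neighbours on the opposite side;
- $\varepsilon(v)=\iota(v)+\mu(v)$.

**Lemma 4.** *If $A,B\ne\emptyset$, there are $w,z$ on opposite sides with $d(w)\le\varepsilon(z)+\frac52\varepsilon(w)$.*

*Proof.* Suppose that
$$d(w)>\varepsilon(z)+\tfrac52\varepsilon(w)\quad\text{for all } w,z \text{ on opposite sides}. \tag{2}$$
Let $v$ minimize $d$. By symmetry assume $v\in B$. By (2), $d(v)>0$.

For $u\in A$, let $Y_u$ be the set of out-neighbours of $u$ in $B$ that are not adjacent to $v$. Among the out-neighbours of $v$ in $A$, choose $z$ with $|Y_z|$ smallest, and put $Y=Y_z$. Since $|Y|\ge d(z)-\iota(v)$, the choice of $v$ and (2) give
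$$|Y|\ge d(v)-\iota(v),\qquad |Y|>\tfrac52\mu(z). \tag{3}$$

Let $X$ be the set of out-neighbours of $v$ in $A$ that are not adjacent to $z$. Let $d_X(w)$ count the out-neighbours of $w$ in $X$. Suppose that $w\in Y$ and $w\to u\in A$, with $u$ not adjacent to $z$. Then $u\to v$ is impossible, since $v\to z\to w\to u\to v$ would be induced. Hence
$$d(w)\le\iota(z)+\mu(v)+d_X(w)\qquad(w\in Y). \tag{4}$$

For $u\in X$, put $Z_u=\{w\in Y:w\to u\}$. By the choice of $z$,
$$|Z_u|\le|Y\setminus Y_u|\le|Y_u\setminus Y|.$$
Each $w'\in Y_u\setminus Y$ is either non-adjacent to $z$ or points to $z$. In the second case it is adjacent to every $w\in Z_u$, since otherwise $z\to w\to u\to w'\to z$ is induced. Thus $|Z_u|\le\mu(z)+\iota(w)$ for every $w\in Z_u$.

Put $r=d(v)/|Y|$. We claim that some $w\in Y$ satisfies
$$d_X(w)\le r\big(\mu(z)+\iota(w)\big). \tag{5}$$
This is clear if some $d_X(w)$ is zero. Otherwise it follows from
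$$\sum_{w\in Y}\frac{d_X(w)}{\mu(z)+\iota(w)}\le\sum_{u\in X}\sum_{w\in Z_u}\frac1{|Z_u|}\le|X|\le d(v).$$

Fix such a $w$. Put $F=d(w)-\varepsilon(z)$ and $F_0=d(v)-\varepsilon(z)$, so that $0<F_0\le\min(F,d(v))$. Let $\beta=\iota(v)/F_0$. By (2),
$$\beta<\tfrac25,\qquad \mu(v)<(\tfrac25-\beta)F,\qquad \iota(w)<\tfrac25F.$$
By (3),
$$r\le\frac1{1-\beta}\le1+\tfrac53\beta,\qquad (r-1)\mu(z)\le\frac{\iota(v)\mu(z)}{|Y|}\le\tfrac25\beta F.$$
Now (4) and (5) give
$$F\le\mu(v)+r\iota(w)+(r-1)\mu(z)<\big(\tfrac45+\tfrac{\beta}{15}\big)F<F,$$
a contradiction. ∎

Let $I$ be the number of arcs inside the sides, and $M$ the number of non-adjacent pairs between them. Write $t_+=\max(t,0)$.

**Lemma 5.** *For real $0\le s\le\min(|A|,|B|)$,*
$$\sum_{v\in A\cup B}(s-d(v))_++\tfrac52(I+M)\ge\tfrac57s^2.$$

*Proof.* Let $\Psi(p,q)=(25pq-5p^2-5q^2)/21$. Its partial derivatives satisfy
$$\Psi_p+\tfrac25\Psi_q=q,\qquad \Psi_q+\tfrac25\Psi_p=p.$$
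For integers $0\le p\le|B|$ and $0\le q\le|A|$, we show by induction on $p+q$ that
$$\sum_A(p-d)_++\sum_B(q-d)_++\tfrac52(I+M)\ge\Psi(p,q)-p-q. \tag{6}$$
This is trivial if $pq=0$. Otherwise take $w,z$ from Lemma 4. By symmetry assume $z\in A$ and $w\in B$.

If $\frac52\varepsilon(z)\ge\Psi_q$, delete $z$ and decrease $q$ by one. No remaining summand increases, so the left side of (6) drops by at least $\Psi_q$. The right side drops by $\Psi_q+\frac5{21}-1$, and induction applies.

Otherwise, delete $w$ and decrease $p$ by one. The left side drops by at least
$$q-d(w)+\tfrac52\varepsilon(w)\ge q-\varepsilon(z)>q-\tfrac25\Psi_q=\Psi_p,$$
and induction applies again.

Finally, replace every vertex by $t$ non-adjacent twins, which preserves $\vec C_4$-freeness. Apply (6) with $p=q=\lfloor ts\rfloor$, divide by $t^2$, and let $t\to\infty$. ∎

## 3. Choosing a partition

In Sections 3–5, $\Gamma$ is $\vec C_4$-free on an $n$-set $V$, and **we assume $f=f(\Gamma)\le4/9$.**

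We divide set sizes and degrees by $n$, and numbers of pairs by $n^2$. Write $\int_S=\frac1n\sum_{v\in S}$ and $\mathbb E=\int_V$. Let $e(S)$ and $e(S,T)$ count the adjacent pairs inside $S$ and between disjoint sets $S,T$. Put $\bar e(S,T)=|S||T|-e(S,T)$.

Let $d^+$ be the out-degree and $D=\mathbb E\,d^+=e(V)$. Let $S_v$ be the set of non-neighbours of $v$, including $v$ itself. Define
$$\varphi(t)=t^2-\tfrac56t=(t-\tfrac5{12})^2-\tfrac{25}{144},\qquad \sigma(v)=\varphi(|S_v|)+\bar e(S_v,V\setminus S_v)+2e(S_v).$$

Let $P$ be the probability that, of three random vertices, only the last two are adjacent. Both $\bar e(S_v,V\setminus S_v)$ and $2e(S_v)$ have mean $P$. Also
$$f=\mathbb E|S_v|^2+2P+3\,\mathbb E(d^+)^2,\qquad \mathbb E|S_v|=1-2D.$$
Therefore, for every real $\psi$ and $L=6\psi-\frac53$,
$$f=\mathbb E\sigma+LD+\tfrac56-3\psi^2+3\,\mathbb E(d^+-\psi)^2. \tag{7}$$
Taking $\psi=5/18$ gives
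$$\mathbb E\sigma\le-\tfrac{17}{108}=-\tfrac{25}{144}+\tfrac7{432}. \tag{8}$$

Choose $x$ minimizing $\sigma$, and put $A=S_x$ and $a=|A|$. Since $\varphi(a)\le-17/108$, we have
$$\tfrac27<a<\tfrac59.$$
Choose $y\notin A$ minimizing $\sigma'(v)=\sigma(v)+\frac18|S_v\cap A|$ over $V\setminus A$. Put
$$B=S_y\setminus A,\quad C=V\setminus(A\cup B),\quad O=S_y\cap A,\quad A_0=A\setminus O.$$
Write $b,c,o$ for the sizes of $B,C,O$, and let $D_0=ab+bc+ca$. The definitions give
$$\begin{aligned}
\sigma(x)&=\varphi(a)+\bar e(A,B)+\bar e(A,C)+2e(A),\\
\sigma'(y)&\ge\varphi(b)+o(2b+o-\tfrac{17}{24})+\bar e(A_0,B)+\bar e(B,C)+\bar e(O,A_0)+2e(B)+2e(O,B),\\
D&=D_0+e(A)+e(B)+e(C)-\bar e(A,B)-\bar e(A,C)-\bar e(B,C).
\end{aligned} \tag{9}$$
Parametrize the sizes by
$$a=\tfrac13+\tfrac\gamma2+\xi,\qquad b=\tfrac13+\tfrac\gamma2-\xi,\qquad c=\tfrac13-\gamma.$$
Then $D_0=\frac13-\frac34\gamma^2-\xi^2$.

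**Lemma 6.** *We have $a+2b\ge\frac{17}{24}$, $|\xi|<\frac17$, and $5\xi^2\le\gamma\le\frac13$.*

*Proof.* The bound $\gamma\le\frac13$ is just $c\ge0$. Let $p=\max(a,\frac12)<\frac59$. The choices of $x,y$ and the inequality $\sigma'(y)\ge\sigma(x)$ imply
$$\mathbb E\sigma\ge p\sigma(x)+(1-p)\sigma'(y)-\tfrac18\bar e(A,V\setminus A).$$
For $0\le L\le\frac13$, both $p-\frac18-L$ and $1-p-L$ are nonnegative. Moreover,
$$2p\,e(A)+(1-p)\bar e(O,A_0)\ge(1-p)\,o(a-o).$$
So (9) yields
$$\mathbb E\sigma+LD\ge p\varphi(a)+(1-p)\big[\varphi(b)+o(a+2b-\tfrac{17}{24})\big]+LD_0. \tag{10}$$

Suppose $a+2b<\frac{17}{24}$. As $o\le a$, the bracket is at least $\varphi(a+b)+a/8$. Since $(1-p)a>\frac17$, taking $L=0$ gives $\mathbb E\sigma>-\frac{25}{144}+\frac1{56}$, contrary to (8). This proves the first claim, and we may drop the term containing $o$ from (10).

Taking $L=0$ again, (8) gives $p(1-p)(a-b)^2\le\frac7{432}$. Since $p(1-p)>\frac{20}{81}$, we get $|\xi|<\frac17$.

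Finally, take $\psi=L=\frac13$ in (7) and (10):
$$0\ge f-\tfrac49\ge-\tfrac\gamma{12}+\tfrac23\xi^2-(2p-1)\,\xi\,(\tfrac16-\gamma).$$
If $p>\frac12$, then $a>\frac12$, so $\xi>0$ and $\frac16-\gamma<2\xi$. Thus the subtracted product is always at most $\frac29\xi^2$. It follows that $\gamma\ge\frac{16}3\xi^2$. ∎

## 4. The main inequality

From now on, take
$$\psi=\tfrac13-\tfrac34\gamma^2-\tfrac94\xi^2,\qquad L=6\psi-\tfrac53=\tfrac13-\tfrac92\gamma^2-\tfrac{27}2\xi^2.$$
Put $I=e(A_0)+e(B)$ and $M=\bar e(A_0,B)$. Define
$$\begin{aligned}
\lambda&=2\min(a,b)-c+L=\tfrac23+2\gamma-\tfrac92\gamma^2-2|\xi|-\tfrac{27}2\xi^2,\\
\lambda'&=a+b-\tfrac18-L\ge\tfrac5{24}+\gamma+\tfrac92\gamma^2.
\end{aligned}$$
Both are positive by Lemma 6. Also define $\Delta_0=\frac34\gamma^3(1-\frac94\gamma)$ and
$$\Delta=\tfrac49-(a^3+b^3+c^3+6\psi D_0-3\psi^2)=\Delta_0-3\gamma\xi^2-\tfrac92\gamma^2\xi^2+\tfrac{27}{16}\xi^4. \tag{11}$$

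**Lemma 7.** *There are a number $\omega>b\gamma$ and a function $R\ge0$ on $C$ such that*
$$f-\tfrac49\ge-\Delta+3\,\mathbb E(d^+-\psi)^2+\lambda I+\lambda'M+\omega o+\int_CR. \tag{12}$$
*If $\gamma=0$, then $R(z)=0$ only if $S_z=C$.*

*Proof.* By the choices of $x$ and $y$,
$$\mathbb E\sigma\ge a\sigma(x)+b\sigma'(y)-\tfrac18\bar e(A,B)+\int_C\sigma.$$
For $z\in C$, let $\alpha,\beta,j$ be the sizes of $S_z\cap A$, $S_z\cap B$, $S_z\cap C$. Counting non-adjacent pairs that leave $S_z$ inside $A$ or inside $B$ gives
$$\sigma(z)\ge\varphi(\alpha+\beta+j)+\alpha(a-\alpha)+\beta(b-\beta)-e(A)-e(B).$$
Also $\int_C\alpha=\bar e(A,C)$, $\int_C\beta=\bar e(B,C)$ and $\int_C(c-j)=2e(C)$.

Substitute these facts and (9) into (7). The coefficient of $e(A)$ is $\lambda_A=2a-c+L\ge\lambda$, and $e(A)\ge e(A_0)+e(O,A_0)$. We obtain (12), with $\omega o$ replaced by
$$\Omega=bo(2b+o-\tfrac{17}{24})+(a-\tfrac18-L)\,\bar e(O,B)+2b\,e(O,B)+\lambda_A\,e(O,A_0)+b\,\bar e(O,A_0),$$
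and with
$$R=\varphi(\alpha+\beta+j)-\varphi(c)+\alpha(2a-\alpha-L)+\beta(2b-\beta-L)+\tfrac L2(c-j).$$

*The term $\Omega$.* Every pair is either adjacent or non-adjacent. Hence $\Omega\ge\omega o$, where
$$\omega=b(2b-\tfrac{17}{24})+b\min(a-\tfrac18-L,\,2b)+a\min(\lambda_A,b).$$
If $\lambda_A\ge b$, then Lemma 6 gives
$$\omega=b\min\big(2a+2b-\tfrac56-L,\ a+4b-\tfrac{17}{24}\big)\ge b\min(\tfrac16+2\gamma,\,2b)>b\gamma.$$
If $\lambda_A<b$, then
$$0>3a-1+L\ge\tfrac13+3\xi-\tfrac{27}2\xi^2.$$
The right side is positive on $[-\frac1{24},\frac17]$, so $\xi<-\frac1{24}$, and thus $2b-\frac{17}{24}>\gamma$. Also $a-\frac18-L>4a-\frac98>0$. Again $\omega>b\gamma$.

*The term $R$.* Put $h=\frac32\psi-c=\frac16+\gamma-\frac98\gamma^2-\frac{27}8\xi^2$, which is positive by Lemma 6. Then
$$R=(\alpha+\beta+j-\tfrac32\psi)^2-h^2+\alpha(2a-\alpha-\tfrac L2)+\beta(2b-\beta-\tfrac L2).$$
For fixed $j$, this is affine in each of $\alpha$ and $\beta$. It therefore suffices to check the corners of $[0,a]\times[0,b]$. At $(0,0)$ it is nonnegative because $j\le c<\frac32\psi$. For the other corners, it suffices to prove
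$$t(t-\tfrac L2)\ge h^2\qquad\text{for } t\in\{a,b\}. \tag{13}$$

If $L\le0$, this follows from
$$t-h\ge\tfrac16+(\tfrac98\gamma^2-\tfrac\gamma2)+(\tfrac{27}8\xi^2-|\xi|)\ge\tfrac16-\tfrac1{18}-\tfrac2{27}>0.$$
Now let $L>0$. We have $t\ge\frac13+\frac52\xi^2-|\xi|\ge\frac7{30}$, so $L\le\frac32t$. This implies $t(t-\frac L2)\ge(t-\frac L3)^2$. Then (13) follows from
$$t-\tfrac L3-h\ge\tfrac1{18}+(\tfrac{21}8\gamma^2-\tfrac\gamma2)+(\tfrac{63}8\xi^2-|\xi|)\ge\tfrac1{18}-\tfrac1{42}-\tfrac2{63}=0.$$

If $\gamma=0$, then $\xi=0$, and (13) is the strict inequality $\frac1{18}>\frac1{36}$. So $R=0$ forces $\alpha=\beta=0$ and $j=c$. ∎

## 5. Proof of Theorem 1

### The partition is balanced

Suppose $\gamma>0$. By (12), $\Delta\ge0$. Since $\xi^2\le\gamma/5$, (11) gives $0\le\frac34\gamma^3-2\gamma\xi^2$, so $\xi^2<\gamma^2$. Using (11) again,
$$0\le\Delta\le\Delta_0-3\gamma\xi^2. \tag{14}$$
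In particular $|\xi|<\gamma/2$, so $a,b>\frac13$.

Put $g_0=\gamma-\frac34\gamma^2$ and $g=\psi-c=g_0-\frac94\xi^2$. Then $0<g\le g_0\le\min(\gamma,\frac14)$. The ratio $Q_0=\Delta_0/g_0^2$ satisfies
$$0<Q_0\le\min(\tfrac18,\tfrac34g_0),$$
because $g_0^2-8\Delta_0=\gamma^2(1-\frac{15}4\gamma)^2$ and $1-\frac94\gamma\le(1-\frac34\gamma)^3$.

Let $Q=Q_0-9\xi^2$, so that $Q\le\frac34g$. Since $g_0^2-g^2\le\frac92\gamma\xi^2$ and $g^2\le\gamma/4$,
$$Qg^2\ge\Delta_0-\tfrac{45}{16}\gamma\xi^2.$$
By (14), $Qg^2\ge\Delta\ge0$, and the first inequality is strict if $\xi\ne0$. If $\xi=0$, then $Q=Q_0$. In both cases $Q>0$.

Set $k=\frac{16}9Q$ and $s=g-\frac k{12}$. Then $0<k\le\frac29$ and $\frac89g\le s\le g$. Therefore
$$\tfrac57ks^2\ge\tfrac{5120}{5103}\,Qg^2>\Delta. \tag{15}$$

We now apply Section 2 to the sides $A_0,B$. For $v\in A_0\cup B$, let $\iota^+(v)$ be its out-degree within its own side. Then $d^+(v)\le c+o+d(v)+\iota^+(v)$. The inequality $3t^2\ge k(t-k/12)_+$, valid for all real $t$, gives
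$$3(\psi-d^+(v))^2\ge k\big[(s-o-d(v))_+-\iota^+(v)\big].$$
Integrate, use $\int_{A_0\cup B}\iota^+=I$, and apply Lemma 5 with threshold $s-o\le\min(a-o,b)$. This gives
$$3\,\mathbb E(d^+-\psi)^2\ge\tfrac57k(s^2-2so)-\tfrac72kI-\tfrac52kM. \tag{16}$$
If $s<o$, then (16) holds trivially.

The three losses in (16) are covered by the corresponding gains in (12).

- **Coefficient of $o$.** We have $\frac{10}7ks\le\frac{20}{63}\gamma<b\gamma<\omega$.

- **Coefficient of $M$.** We have
$$\lambda'-\tfrac52k\ge\tfrac5{24}+\gamma+\tfrac92\gamma^2-\tfrac{10}3g_0=\tfrac1{72}+7(\gamma-\tfrac16)^2>0.$$

- **Coefficient of $I$.** With $G=\frac23+2\gamma-\frac92\gamma^2$,
$$\lambda-\tfrac72k=G-\tfrac{56}9Q_0-2|\xi|+\tfrac{85}2\xi^2\ge G-\tfrac{56}9Q_0-\tfrac2{85}.$$
If $\gamma\le\frac19$, then $G\ge\frac23$ and $Q_0\le\frac1{12}$. If $\frac19\le\gamma\le\frac13$, then $G\ge\frac56$ and $Q_0\le\frac18$. In both cases the right side is at least $\frac1{18}-\frac2{85}>0$.

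Thus (12), (15) and (16) give $f>4/9$, a contradiction.

### The equality case

Hence $\gamma=\xi=\Delta=0$ and $\psi=\frac13$. By (12), $f=4/9$ and every term on its right side vanishes. So $\Gamma$ orients a complete tripartite graph with parts $V_i$, $i\in\mathbb Z_3$, of $N=n/3$ vertices each, and every vertex has $N$ out-neighbours.

There is no directed 4-cycle between two parts, so the out-neighbourhoods in $V_{i+1}$ of the vertices of $V_i$ are nested. Order each $V_i$ by decreasing out-degree to $V_{i+1}$. By regularity, this degree equals the in-degree from $V_{i-1}$.

The arcs from $V_i$ to $V_{i+1}$ therefore form a Ferrers diagram $\Lambda_i\subseteq[N]^2$, and $\Lambda_{i+1}$ is the transpose of $\Lambda_i$. Since 3 is odd, all three diagrams equal one symmetric diagram.

Every symmetric Ferrers diagram has the form $\{(r,s):x_r+x_s<0\}$, with no sum equal to zero. Indeed, either its first row is full or its last row is empty. Remove that row and the matching column, use induction, and give the removed index a very negative or very positive value, respectively. So $\Gamma$ is a Kostochka graph.

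Conversely, a Kostochka graph is balanced complete tripartite with $d^+\equiv\frac13$, so $f=\frac19+\frac13=\frac49$. ∎

## 6. Proof of Corollary 2

We use Razborov's method of indirect interpretation [3, §3]. Suppose that arbitrarily large 3-graphs satisfying the hypotheses have density above $5/9+2\epsilon$. Fix $h>3/\epsilon$. By averaging, along a subsequence, some 3-graph $H$ on $[h]$ of density above $5/9+\epsilon$ has induced density bounded away from zero.

As in [3], Erdős's theorem on complete partite hypergraphs and Ramsey's theorem give disjoint sets $U_1,\dots,U_h$ of size $\max(m,4)$ with two properties:

- whether a triple in their union is an edge depends only on its intersection sizes with the $U_i$;
- every transversal induces $H$.

No $U_i$ contains an edge, since it would then contain $K_4^3$. Define $\Gamma$ on $[h]$ by putting $i\to j$ when the triples of type $U_iU_iU_j$ are edges. By $K_4^3$-freeness, $\Gamma$ is an oriented graph, and $i\to j$, $i\to k$ together imply $ijk\notin H$.

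Suppose that $i$ is adjacent to neither $j$ nor $k$, and that $ijk\in H$. We may assume $j\not\to k$. Then $U_i$, $U_j$ and one vertex of $U_k$ contain an induced cone over $K_{m,m}$, which is forbidden. Hence $H$ is disjoint from $\mathrm{FDF}(\Gamma)$.

Suppose that $i\to j\to k$ is an induced path and $ijk\notin H$. Then $U_i$, $U_k$ and one vertex of $U_j$ contain an induced cone over $K_m\sqcup\overline{K_m}$, which is also forbidden. So an induced $\vec C_4$ would span a tetrahedron in $H$, and $\Gamma$ is $\vec C_4$-free.

By Theorem 1, $H$ has density at most $5/9+3/h$, a contradiction. ∎

## 7. Proof of Theorem 3

Fix $\eta\in\{1,2\}$ and a small $t>0$. We define a weighted orientation of the complete tripartite graph with parts
$$V_1=\{P_1,X_1,\dots,X_{12}\},\qquad V_2=\{P_2,Y_1,\dots,Y_{12},Z\},\qquad V_3=\{P_3\}.$$
The weights are $w(X_i)=t/6$, $w(Y_i)=\eta t$ and $w(Z)=t$. Choose $w(P_j)$ so that $V_j$ has total weight $\frac13+\delta_j$, where
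$$(\delta_1,\delta_2,\delta_3)=\big(t-\tfrac92t^2,\ \ t-\tfrac32t^2,\ \ -2t+6t^2\big).$$
The arcs are listed in the table below. We sample vertices according to $w$, which corresponds to taking the limit of large blow-ups.

Let $u=d^+-\frac13$. Let $q(v)$ be the probability of the event defining $f$, given that the first sampled vertex is $v$. For $v\in V_j$,
$$q(v)=(\tfrac13+\delta_j)^2+d^+(v)^2+2\sum_{y\to v}w(y)d^+(y)=\tfrac49+\delta_j^2+u(v)^2+2\sum_{y\to v}w(y)u(y).$$
This gives the last column of the table.

| $v$ | out-neighbours | $u(v)$ | $q(v)-\frac49$ |
|---|---|---|---|
| $P_1$ | $P_2$, all $Y_j$ | $-\frac32t^2$ | $O(t^3)$ |
| $P_2$ | $P_3$, all $X_j$ | $6t^2$ | $O(t^3)$ |
| $P_3$ | $P_1$, $Z$ | $-\frac92t^2$ | $O(t^3)$ |
| $X_i$ | $P_3$, $Y_i$ | $(\eta-2)t+O(t^2)$ | $\big(7+(2-\eta)^2-\frac{11}3\eta\big)t^2+O(t^3)$ |
| $Y_i$ | $P_3$, all $X_j$ with $j\ne i$ | $-\frac t6+O(t^2)$ | $O(t^2)$ |
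| $Z$ | $P_1$, all $X_j$ | $t+O(t^2)$ | $-t^2+O(t^3)$ |

Since $f=\sum_j(\frac13+\delta_j)^3+3\,\mathbb E(d^+)^2$ and $\mathbb Eu=-\frac12\sum_j\delta_j^2$,
$$f-\tfrac49=\sum_j\delta_j^3+3\,\mathbb Eu^2=\big(6(2-\eta)^2+\eta-3\big)t^3+O(t^4). \tag{17}$$

Consider the complements of the FDF 3-graphs of the blow-ups. Their limiting edge density is $1-f$, and each tetrahedron is an induced directed 4-cycle.

Such a cycle alternates between two parts and contains no twins, so it lies in $V_1\cup V_2$. Within $V_1\cup V_2$, the classes $Z$, $P_1$, $P_2$ can be removed in turn as sources. Thus the cycle uses only the classes $X_i$ and $Y_i$, and the $K_4^3$-density is $O(t^4)$.

For $\eta=2$ the edge density is $\frac59+t^3+O(t^4)$. This proves (a).

For (b), suppose that (1) holds with $B=5/9$. Expand both sides on $N$ vertices, for a large fixed $N$, in the flag algebra of *all* 3-graphs. The coefficients of the $K_4^3$-free 3-graphs still agree. Hence, on any limit, the two sides differ by at most a constant times the $K_4^3$-density.

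On our examples $\rho=1-f$ and $\rho_1=1-q$. The first two sums in (1) are nonnegative, so
$$f-\tfrac49+\mathbb E\big[(q-f)\,g\big]\ge-O(t^4). \tag{18}$$

Each value $g(v)$ is a polynomial in the weights. At $t=0$, it depends only on how $v$ attaches to the directed triangle $P_1P_2P_3$, up to rotation. Each $Y_i$ attaches as a twin of $P_2$, and the attachment of $Z$ is a rotation of that of $X_i$. So there are constants $g_*$ and $\theta$, independent of $\eta$, such that
$$g=g_*+O(t)\ \text{ on all } P_j,Y_i,\qquad g=g_*+\theta+O(t)\ \text{ on all } X_i,Z.$$
As $\mathbb E(q-f)=0$, we may subtract $g_*$ from $g$. The table then gives
$$\mathbb E\big[(q-f)\,g\big]=\theta\big(13+2(2-\eta)^2-\tfrac{22}3\eta\big)t^3+O(t^4).$$

Substitute this and (17) into (18), divide by $t^3$, and let $t\to0$. The choices $\eta=2$ and $\eta=1$ yield
$$-1-\tfrac53\theta\ge0\qquad\text{and}\qquad4+\tfrac{23}3\theta\ge0.$$
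Thus $-\frac{12}{23}\le\theta\le-\frac35$, which is impossible. ∎
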